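# Killing a Milnor generator: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=H\mathbb F_2\wedge H\mathbb F_2$. Beaudry, Hill, Lawson, Shi and Zeng proved that freely killing $\xi_{k+1}$ in associative $A$-algebras gives the coefficient ring $A_*/(\xi_{k+1},\xi_{k+2},\dots)$. We prove this with one explicit homotopy and a dimension count. Bökstedt periodicity, an input to the original proof, follows from the case $k=0$. We also prove their regular sequence theorem by a short induction on Milnor's conjugation formula, and we recover the other theorems in their introduction.

## 1. Introduction

Put $H=H\mathbb F_2$ and $A=H\wedge H$. By Milnor [Mi],
$$A_*=\mathbb F_2[\xi_1,\xi_2,\dots]=\mathbb F_2[\zeta_1,\zeta_2,\dots],\qquad |\xi_j|=|\zeta_j|=2^j-1.$$
Swapping the two factors of $A$ exchanges $\xi_j$ and its conjugate $\zeta_j$.

For $\alpha\in A_d$, let $A/\!/\alpha$ be the universal associative $A$-algebra with a nullhomotopy of $\alpha$. It is the homotopy pushout of algebras $A\leftarrow\mathbb T_A(\Sigma^dA)\to A$, where $\mathbb T_A$ is the free algebra functor and the two maps send the generator to $\alpha$ and to $0$. For an $A$-module $P$, let $P/\alpha$ be the cofiber of multiplication by $\alpha$. The quotient by a sequence is the iterated cofiber, with a homotopy colimit if the sequence is infinite.

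The main theorem of [BHLSZ] is its Theorem 1.2:

**Theorem 1.** *For every $k\ge0$ there are isomorphisms of $A_*$-algebras*
$$\pi_*(A/\!/\xi_{k+1})\cong A_*/(\xi_{k+1},\xi_{k+2},\dots),\qquad \pi_*(A/\!/\zeta_{k+1})\cong A_*/(\zeta_{k+1},\zeta_{k+2},\dots).$$
*As $A$-modules, these algebras are equivalent to $A/(\xi_{k+1},\xi_{k+2},\dots)$ and $A/(\zeta_{k+1},\zeta_{k+2},\dots)$.*

### Previous proofs

I know of two approaches. Both use Steinberger's calculation of the Dyer–Lashof operations on the dual Steenrod algebra.

The original proof starts from Bökstedt's theorem $\mathrm{THH}_*(\mathbb F_2)=\mathbb F_2[u]$. It computes comodules over this Hopf algebra, applies a change-of-rings isomorphism, and runs the relative Adams spectral sequence of Baker and Lazarev. To identify the relations, it shows that the kernel of the unit is closed under the operation $Q_1$. That step uses an appendix on central cup-$k$ algebras and equivariant cubical diagrams.

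Hill and Lawson [HL] later used centralizers in $\infty$-categories to prove a general theorem converting certain $\mathbb E_k$-pushouts into tensor products over $\mathbb E_{k+1}$-algebras. Together with the homology of free $\mathbb E_2$-algebras, this computes such quotients. Their method is more general than ours and gives the odd-primary analogue.

### What is new

The theorems are those of [BHLSZ]. The contribution here is three simpler arguments.

1. Closure under $Q_1$ is proved by writing down one nullhomotopy (§2).
2. Theorem 1 then follows from a split injection and the identity $\prod_{j>k}(1+t^{2^j})=1/(1-t^{2^{k+1}})$ (§3). We need no spectral sequence, comodules, Bökstedt periodicity, $\mathbb E_k$-pushout theorem or homology of free $\mathbb E_2$-algebras.
3. The regular sequence theorem [BHLSZ, Theorem 1.4] is proved directly from Milnor's conjugation formula (§5). The original proof uses Krull dimension and miracle flatness, and its authors report that they could not find a simple proof from that formula.

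The proof of Theorem 1 is complete at the end of §3. Sections 4–6 prove the other five theorems in the introduction of [BHLSZ].

### Conventions and inputs

We use the modules and algebras of [EKMM]. In §2 maps are point-set maps. Elsewhere all constructions are derived, and $\otimes$ means $\wedge_A$. The left unit makes $A$ a commutative $H$-algebra, and the multiplication $A\to H$ makes $H$ an $A$-algebra.

Since $A$ is connective and $A_0=\mathbb F_2$, the following standard facts hold for a connective $A$-module $P$.

* **(C1)** If an $A$-module $P'$ has no homotopy in positive degrees, then $[P,P']_A=\mathrm{Hom}(\pi_0P,\pi_0P')$.
* **(C2)** We have $\pi_0(H\otimes P)=\pi_0P$. By induction on the degree, $H\otimes P\simeq0$ therefore implies $P\simeq0$.

On any commutative $H$-algebra, the Dyer–Lashof operation $Q_1=Q^{d+1}\colon\pi_d\to\pi_{2d+1}$ is additive and satisfies the Cartan formula $Q_1(uv)=Q_1(u)v^2+u^2Q_1(v)$ [BMMS, III.1]. Steinberger's formula [BMMS, III.2] is
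$$Q_1\zeta_j=\zeta_{j+1}\qquad(j\ge1).\tag{1}$$
For completeness, the appendix gives a short proof of (1).

## 2. One homotopy

We first unwind the definition of $Q_1$. Let $X\simeq\Sigma^dH$ be the sphere $H$-module, let $Y=X\wedge_HX$, and let $\tau\colon Y\to Y$ be the swap. For $H$-module maps $u,v$ from $X$ to an $H$-algebra, write $u\cdot v$ for their product, which is a map out of $Y$.

The module $Y$ is a cell module equivalent to $\Sigma^{2d}H$, and the only unit of $\mathbb F_2$ is $1$. So there is a path of $H$-module maps $\tau_t\colon Y\to Y$ from $\tau_0=\mathrm{id}$ to $\tau_1=\tau$.

Let $a\colon X\to A$ represent $\alpha\in A_d$. Commutativity gives $(a\cdot a)\tau=a\cdot a$. Hence $t\mapsto(a\cdot a)\tau_t$ is a loop of maps, that is, a map
$$\ell\colon S^1_+\wedge Y\to A.$$
*The class $Q_1\alpha$ is the image under $\ell$ of the generator of $\pi_{2d+1}(S^1_+\wedge Y)=\mathbb F_2$.*

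Indeed, $Q_1\alpha$ is by definition the image of the class $e_1\otimes\iota\otimes\iota$ under
$$S^1_+\wedge_{\Sigma_2}Y\to A,\qquad [z,y]\mapsto(a\cdot a)(y),$$
where $\Sigma_2$ acts antipodally on the circle. The map $\ell$ is the composite of this map with $(t,y)\mapsto[e^{\pi it},\tau_ty]$. The latter is an equivalence, because it is the identity on the copy of $Y$ at $t=0$ and is homotopic to the identity on the quotient $\Sigma Y$.

**Lemma 2.** *Let $B$ be an associative $A$-algebra with unit $\eta$. If $\eta_*\alpha=0$, then $\eta_*Q_1\alpha=0$.*

*Proof.* Choose a path of $H$-module maps $h_s\colon X\to B$ with $h_0=0$ and $h_1=\eta a$. The unit of an $A$-algebra is central, so
$$(h_1\cdot h_s)\tau=h_s\cdot h_1 .$$
Thus for each $s\in[0,1]$ there is a loop of maps $Y\to B$,
$$L_s:\qquad h_1\cdot h_s\ \rightsquigarrow\ h_s\cdot h_1\ \rightsquigarrow\ h_s\cdot h_s\ \rightsquigarrow\ h_1\cdot h_s,$$
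whose three legs are

* $(h_1\cdot h_s)\tau_t$, with $t$ running from $0$ to $1$;
* $h_s\cdot h_r$, with $r$ running from $1$ to $s$;
* $h_r\cdot h_s$, with $r$ running from $s$ to $1$.

These loops depend continuously on $s$. The loop $L_0$ is constant at zero, since each leg has a factor $h_0$. The loop $L_1$ is $\eta\ell$ followed by two constant paths. So $\eta\ell\colon S^1_+\wedge Y\to B$ is nullhomotopic. ∎

This homotopy is a geometric form of the classical transgression formula $x\smile_1x=\partial(x\smile_1y+y\smile y)$ for $x=\partial y$. That formula also motivates the appendix of [BHLSZ].

## 3. Proof of Theorem 1

By the swap automorphism of $A$, it suffices to treat $B=A/\!/\zeta_{k+1}$. Put $d=2^{k+1}$ and
$$M=A/(\zeta_{k+1},\zeta_{k+2},\dots),\qquad N=A/(\zeta_1,\dots,\zeta_k).$$
The $\zeta_j$ are polynomial generators, so $\pi_*M=A_*/(\zeta_{k+1},\zeta_{k+2},\dots)$ and $\pi_*(N\otimes M)=\mathbb F_2$. By (C1), $N\otimes M\simeq H$.

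**Step 1. The unit $\eta\colon A\to B$ extends to a module map $f\colon M\to B$.**

By Lemma 2 and (1), $\eta_*\zeta_j=0$ for all $j>k$. Since $B$ is an algebra, multiplication by each such $\zeta_j$ is a null self-map of $B$. Module maps commute with multiplication by $\zeta_j$, so every module map $P\to B$ extends over $P/\zeta_j$. Extend $\eta$ one generator at a time and pass to the homotopy colimit.

**Step 2. Both $\pi_*(H\otimes M)$ and $\pi_*(H\otimes B)$ have Poincaré series $1/(1-t^d)$.**

Each $\zeta_j$ maps to zero in $\pi_*H$, so
$$H\otimes A/\zeta_j\simeq H\vee\Sigma^{2^j}H.\tag{2}$$
The series for $H\otimes M$ is therefore $\prod_{j>k}(1+t^{2^j})=1/(1-t^d)$.

Base change preserves free algebras and pushouts. Hence $H\otimes B$ is the universal $H$-algebra with a nullhomotopy of the zero class in degree $d-1$. Such a nullhomotopy is a map out of $\Sigma^dH$. So
$$H\otimes B\simeq\mathbb T_H(\Sigma^dH),\qquad \pi_*(H\otimes B)=\mathbb F_2[b],\quad |b|=d.\tag{3}$$

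**Step 3. The map $H\otimes f$ is injective on homotopy.**

Since $\zeta_{k+1}$ vanishes in $\pi_*H$, there is an $A$-algebra map $g\colon B\to H$. The composite $gf\colon M\to H$ agrees on $\pi_0$ with the natural map $M\to N\otimes M\simeq H$. By (C1) the two maps are homotopic.

By (2), the map $H\to H\otimes N$ has a retraction. Hence so does $H\otimes M\to H\otimes N\otimes M$. Thus $H\otimes gf$ is injective on homotopy, and so is $H\otimes f$.

**Step 4. The map $f$ is an equivalence.**

By Steps 2 and 3, $H\otimes f$ is an equivalence. The algebra $B$ is connective: its defining nullhomotopy lifts to its connective cover, so by universality $B$ is a retract of that cover. Applying (C2) to the cofiber of $f$ shows that $f$ is an equivalence.

Since $f$ extends $\eta$, the ring map $\eta_*\colon A_*\to\pi_*B$ is onto with kernel $(\zeta_{k+1},\zeta_{k+2},\dots)$. ∎

**Remark.** For $k=0$ the theorem says that $g\colon A/\!/\zeta_1\to H$ is an equivalence. Then (3) reads $\pi_*(H\wedge_AH)=\mathbb F_2[b]$ with $|b|=2$, which is Bökstedt periodicity. It is known that Bökstedt periodicity follows from Steinberger's calculation by way of free $\mathbb E_2$-algebras; see [KN].

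## 4. Quotients that are not rings

Parts (a) and (b) below contain Theorems 1.3 and 1.1 of [BHLSZ]. Part (c) is their "no-go theorem".

**Corollary 3.**

(a) *For every $A$-module $P$, the ideal $\mathrm{Ann}(P)=\{\alpha:\alpha\cdot\mathrm{id}_P\simeq0\}$ is closed under $Q_1$. In particular, if an $A$-module $B$ has a multiplication with a homotopy unit $\eta$, then $\ker\eta_*$ is closed under $Q_1$.*

(b) *Let $\alpha\equiv\xi_i$ modulo decomposables, and let $C=A/\alpha$. Then $\alpha$ acts as zero on $\pi_*C$ but not on $\pi_*(C\otimes C)$. In particular, $\alpha\cdot\mathrm{id}_C\not\simeq0$.*

(c) *If $A/(\xi_i:i\in I)$ has a homotopy unital multiplication, then $i\in I$ implies $i+1\in I$.*

*Proof.* (a) The ideal $\mathrm{Ann}(P)$ is the kernel of the unit of the associative algebra $\mathrm{End}_A(P)$, so Lemma 2 applies. If $B$ has a multiplication $\mu$ with homotopy unit $\eta$, then $\alpha\cdot\mathrm{id}_B\simeq\mu(\eta\alpha\otimes\mathrm{id}_B)$ and $\eta\alpha\simeq(\alpha\cdot\mathrm{id}_B)\eta$. So $\ker\eta_*=\mathrm{Ann}(B)$.

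(b) We have $\pi_*C=A_*/(\alpha)$, which gives the first claim. The module $C$ is self-dual up to suspension, so $C\otimes C$ is a suspension of $\mathrm{End}_A(C)$. If $\alpha$ killed $\pi_*(C\otimes C)$, it would kill $\mathrm{id}_C$. By (a), $Q_1\alpha$ would then lie in $(\alpha)$, and so would be decomposable for degree reasons. But (1) and the Cartan formula give $Q_1\alpha\equiv\zeta_{i+1}$ modulo decomposables.

(c) After the swap, the kernel of the unit is $(\zeta_i:i\in I)$. Apply (a) and (1). ∎

## 5. The regular sequence

Let $P_k=A_*/(\xi_{k+1},\xi_{k+2},\dots)=\mathbb F_2[\xi_1,\dots,\xi_k]$. Milnor's conjugation formula is $\sum_{i+j=n}\xi_i^{2^j}\zeta_j=0$ for $n\geq 1$, where $\xi_0=\zeta_0=1$. In $P_k$ it gives
$$\zeta_n=\sum_{i=1}^k\xi_i^{2^{n-i}}\zeta_{n-i}\qquad(n>k).\tag{4}$$

We use two textbook facts about a polynomial ring over a field on $k$ generators of positive degrees $d_i$.

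* Any permutation of a regular sequence of homogeneous elements of positive degree is regular [Ma, §16].
* The quotient by such a sequence of length $k$, with degrees $e_i$, is a graded Frobenius algebra with top degree $\sum(e_i-d_i)$. Indeed, it is a zero-dimensional complete intersection, hence Gorenstein [Ma, Theorem 21.3], and its Poincaré series is $\prod(1-t^{e_i})/(1-t^{d_i})$.

**Theorem 4** ([BHLSZ, Theorem 1.4])**.** *For all $k,m\ge0$, the sequence $\zeta_{m+1},\dots,\zeta_{m+k}$ is regular in $P_k$, and the ideal it generates contains every $\zeta_n$ with $n>m$. The quotient $R$ is a graded Frobenius algebra with top degree $2^{m+k+1}-2^{m+1}-2^{k+1}+2$.*

*Proof.* We prove regularity by induction on $k+m$. If $k=0$ the sequence is empty. If $m=0$ it is a set of polynomial generators of $P_k$.

Let $k,m\ge1$, and write $\mathbf z$ for the sequence $\zeta_{m+1},\dots,\zeta_{m+k-1}$. Since $P_k/(\xi_k)=P_{k-1}$, the case $(k-1,m)$ says that $\xi_k,\mathbf z$ is regular in $P_k$. The case $(k,m-1)$ says that $\zeta_m,\mathbf z$ is regular in $P_k$. After permuting, we see that $\mathbf z$ is regular and that both $\xi_k$ and $\zeta_m$ are nonzerodivisors modulo $(\mathbf z)$. By (4),
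$$\zeta_{m+k}\equiv\xi_k^{2^m}\zeta_m\pmod{(\mathbf z)}.$$
So $\zeta_{m+k}$ is also a nonzerodivisor modulo $(\mathbf z)$, which completes the induction.

The claim about $\zeta_n$ follows from (4) by induction on $n$. The last claim is the second textbook fact, since $\sum_{i=1}^k(2^{m+i}-2^i)$ is the stated degree. ∎

## 6. Finite quotients and duality

This section follows the Postnikov argument of [BHLSZ, §5]. We include it to show that the remaining results also need no Adams spectral sequence.

Fix $k,m\ge0$, let $R$ be as in Theorem 4, and put
$$T=(A/\!/\xi_{k+1})\otimes(A/\!/\zeta_{m+1}),\qquad E_n=(A/\!/\xi_{k+1})/(\zeta_{m+1},\dots,\zeta_{m+k+n}),$$
$$q=2^{m+k+1},\qquad\delta_n=2^nq-2^{m+1}-2^{k+1}+2.$$

**Theorem 5** ([BHLSZ, Theorems 1.5 and 1.6])**.** *Let $n\ge0$.*

(a) *There is an $A$-module splitting $E_n\simeq\bigvee_{j=0}^{2^n-1}\Sigma^{jq}E_0$, and $E_0$ is indecomposable.*

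(b) *The module $E_n$ is equivalent to the Postnikov truncation $\tau_{\le\delta_n}T$. It is therefore an associative $A$-algebra receiving an algebra map from $T$. Its coefficient ring is $R[e]/(e^{2^n})$ with $|e|=q$.*

(c) *For every dualizable $A$-module $P$, there is an isomorphism of $R$-modules*
$$\pi_*(E_n\otimes D_AP)\cong\big(\pi_{\delta_n-*}(E_n\otimes P)\big)^\vee,$$
*where $D_A$ is the $A$-linear dual and $\vee$ is the $\mathbb F_2$-linear dual.*

*Proof.* (a) By Theorems 1 and 4, $\pi_*E_0=R$. This is a cyclic $A_*$-module generated by $\pi_0=\mathbb F_2$, so $E_0$ is indecomposable.

Suppose inductively that $\pi_*E_n$ lies in degrees $[0,\delta_n]$. The class $\zeta_{m+k+n+1}$ has degree $2^nq-1>\delta_n$, so by (C1) it is a null self-map of $E_n$. Hence
$$E_{n+1}\simeq E_n\vee\Sigma^{2^nq}E_n,$$
compatibly with the map from $E_n$. Since $\delta_{n+1}=\delta_n+2^nq$, the induction continues.

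(b) By Theorem 1 and the splittings just obtained,
$$T\simeq\operatorname{hocolim}_nE_n\simeq\bigvee_{j\ge0}\Sigma^{jq}E_0.$$
The map $E_n\to T$ is an isomorphism on homotopy below degree $2^nq$, so $E_n\simeq\tau_{\le\delta_n}T$. Postnikov truncations of connective $A$-algebras are $A$-algebras, and the truncation maps are algebra maps [DS].

The image of $A_*$ in $\pi_*T$ is a central copy of $R$. Over it, $\pi_*T$ is free on one generator in each degree $jq$. Since $\delta_0<q$, we have $\pi_{jq}T=\mathbb F_2$.

Let $e$ generate $\pi_qT$. It is the bottom class of a wedge summand, so by (C2) it has nonzero image in $\pi_*(H\otimes T)$. By (3) and the Künneth isomorphism, that ring is polynomial on two generators. Hence $e^j\ne0$ for all $j$, and $\pi_*T=R[e]$. Truncating gives $\pi_*E_n=R[e]/(e^{2^n})$.

(c) Multiplication and evaluation give a pairing
$$\pi_i(E_n\otimes D_AP)\times\pi_{\delta_n-i}(E_n\otimes P)\to\pi_{\delta_n}E_n=\mathbb F_2.$$
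Its adjoint is an $R$-linear natural transformation between the two sides of (c), and both sides are cohomological functors of $P$. By (b) and Theorem 4, $\pi_*E_n$ is a Frobenius algebra with top degree $\delta_0+(2^n-1)q=\delta_n$. So the transformation is an isomorphism for $P=A$. By the five lemma it is an isomorphism for finite cell modules, and hence for their retracts. These are the dualizable modules. ∎

## Appendix. Steinberger's formula

The following proof of (1) specializes to $Q_1$ an argument of Bisson and Joyal; see [W, §5.3].

Consider the commutative $A$-algebra $A^{\mathbb{RP}^\infty_+}$. Let $x$ and $y$ be the classes in its $\pi_{-1}$ obtained from the generator of $H^1(\mathbb{RP}^\infty)$ by the left and right units $H\to A$. Its homotopy ring is $A_*[[x]]=A_*[[y]]$, and Milnor's generators and their conjugates are characterized by
$$y=\sum_{j\ge0}\xi_jx^{2^j},\qquad x=\sum_{j\ge0}\zeta_jy^{2^j}.$$
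These sums are finite on each $\mathbb{RP}^N$, so we may apply $Q_1$ termwise.

Let $Q_1'$ be the operation defined by the right unit in place of the left. On $H^1$ of a space, $Q_1$ is $Sq^0=\mathrm{id}$. So $Q_1x=x$ and $Q_1'y=y$.

The extended square $D_2S^{-1}$ has one cell in each dimension $\ge-2$. Both $Q_1y$ and $Q_1'y$ are images, under the extended square of $y$, of classes in $\pi_{-1}(A\wedge D_2S^{-1})$ that project to the generator on the $(-1)$-cell. These two classes differ by a multiple of the bottom cell, which maps to $y^2$. Hence $Q_1y=y+cy^2$ for some $c\in A_1$.

By the Cartan formula, $Q_1$ vanishes on squares. Therefore
$$\sum_{j\ge0}\zeta_jy^{2^j}=x=Q_1x=y+cy^2+\sum_{j\ge1}Q_1(\zeta_j)\,y^{2^{j+1}}.$$
Comparing coefficients gives $Q_1\zeta_j=\zeta_{j+1}$ for $j\geq 1$. ∎
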